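\documentclass[journal,11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sB}{\mathsf{b}}
\newcommand{\sC}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxplus}
\DeclareMathOperator{\snr}{SNR}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\poly}{poly}

\begin{document}
\title{Regular LDA Lattices Achieve Capacity on the Gaussian Channel under Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Low-Density Construction-A (LDA) lattices with constant row and column weights are known to achieve the capacity of the AWGN channel under closest-point decoding, for which no efficient algorithm is available. We prove that belief propagation suffices once the Tanner graph is spatially coupled. For every column weight $\ell\ge2$ and every row weight $r>\ell$, coupled LDA lattices reach the Poltyrev limit and, at every signal-to-noise ratio, the AWGN capacity. The weights stay fixed as the gap $\varepsilon$ to capacity vanishes. The field size, the number of iterations, and the cost per channel use of a complete encoder and decoder are polynomial in $1/\varepsilon$. Without coupling, belief propagation misses the limit by an unbounded number of decibels as the field grows. The proof rests on an exact solution of non-binary density evolution in the limit of large fields.
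\end{abstract}

\section{Introduction}
Lattice codes can be decoded reliably up to the capacity $\mathbf{C}=\frac12\log(1+\snr)$ of the Additive White Gaussian Noise (AWGN) channel. Poltyrev \cite{Pol} found the limit for infinite constellations, and Erez and Zamir \cite{EZ} reached $\mathbf{C}$ with Construction-A lattices and Minimum Mean Square Error (MMSE) scaling. These results concern random lattices, which nobody knows how to decode efficiently.

Several families were then designed for belief propagation (BP), among them low-density lattice codes \cite{SFS} and LDA lattices \cite{LDA}. The latter are obtained by Construction A from LDPC codes over $\Fp$, and they perform well in simulations. Di Pietro, Z\'emor and Boutros \cite{DZB} proved that they achieve capacity for $\snr>1$ with \emph{constant} row and column weights; further goodness properties appear in \cite{VK}. Their theorem requires a closest-point search at both ends of the link. They left open whether capacity can be achieved with iterative decoding, suggested spatial coupling, and named the solution of non-binary density evolution as the obstacle.

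Efficient capacity-achieving lattices are known by other routes. Polar lattices \cite{polar} are not low-density. The lattices of \cite{Vem} stack binary coupled codes and decode them level by level. Their weights must grow as the gap to capacity shrinks, because binary codes of bounded parity-check density stay away from capacity under any decoder \cite{SU}. On binary-input channels, Kasai \cite{Kasai} avoids that bound by puncturing variable nodes.

Coupled binary LDPC codes achieve capacity under BP when their degrees tend to infinity \cite{KRU}. The potential-function proof of threshold saturation \cite{KYMP} has been extended to finite fields by Lyu and He \cite{LH}. Threshold saturation equates the BP threshold with a quantity defined by all the fixed points of density evolution. Our problem is to evaluate that quantity at fixed degrees. Large alphabets were studied in \cite{TKS} for channels whose outputs are affine subspaces, where a message is summarized by its dimension. Gaussian messages have no such summary. Moreover, a vanishing gap in decibels requires an entropy error $o(1)$, although the entropies themselves are of order $\log p$.

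\subsection{Original contributions and main features of this paper}
In simplified form, our result is the following.

\begin{theorem}\label{thm:light}
Fix integers $r>\ell\ge2$ and $\snr>0$. For every small $\varepsilon>0$ there are spatially coupled LDA lattices with column weight at most $\ell$, row weight at most $r$ and $p=\poly(1/\varepsilon)$, with these properties.
\begin{enumerate}
\item Within $\varepsilon$ of the Poltyrev limit, $\poly(1/\varepsilon)$ iterations of BP bring the symbol error rate below $\varepsilon$.
\item The same holds on the power-constrained channel, for a constellation of rate at least $\mathbf{C}-\varepsilon$ contained in a translate of the lattice.
\item A code assembled from cosets of the lattice has rate at least $\mathbf{C}-\varepsilon$ and block error probability at most $\varepsilon$. Encoding and decoding take $\poly(1/\varepsilon)$ arithmetic operations per channel use.
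\end{enumerate}
\end{theorem}

The precise versions are Theorems \ref{thm:pol} and \ref{thm:awgn}. Their main features are:
\begin{itemize}
\item All regular weights with $r>\ell\ge2$ are covered. This includes $(2,3)$, $(3,6)$, and the pair $(2,5)$ simulated in \cite{DZB}.
\item The decoder is the ordinary sum-product algorithm on the Tanner graph of the lattice. There are no punctured nodes and no shared randomness.
\item The dependence on $1/\varepsilon$ is polynomial. This matters, since at exponential cost one could decode a direct sum of short lattices by brute force.
\item Coupling cannot be dropped. On the uncoupled regular ensemble, BP fails arbitrarily far from the limit as $p$ grows (Theorem \ref{thm:uncoupled}).
\end{itemize}
All of this follows from Theorem \ref{thm:main}, a statement about LDPC codes of fixed degrees over large prime fields. The potential argument in Lemma \ref{lem:wave} is a quantitative version of the method of \cite{KYMP,LH}. The new ingredient is the determination of the relevant fixed points, in Lemmas \ref{lem:limit}--\ref{lem:class}.

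\subsection{Structure of the paper}
Section \ref{sec:def} defines the lattices and the decoder, and Section \ref{sec:lemmas} collects two lemmas on messages. Section \ref{sec:ens} presents the ensemble and states Theorem \ref{thm:main}. Section \ref{sec:overview} outlines its proof, which is given in Section \ref{sec:proof}. Section \ref{sec:gauss} applies it to the Gaussian channel. The appendices prove the auxiliary lemmas.

\subsection{Notation}
Logarithms are natural and $u^+=\max\{u,0\}$. The letter $p$ denotes a prime. Throughout,
\[
L=\log p,\qquad \theta=\ell/r,\qquad N=(\ell-1)(r-1).
\]
Since $r>\ell\ge2$, we have $N\ge2$ and $1/(r-1)<\theta<1$. Asymptotic notation refers to $p\to\infty$ unless stated otherwise. Constants may depend on $\ell$, $r$ and $\snr$.

\section{Lattices and iterative decoding}\label{sec:def}
\begin{definition}[LDA lattice]
For a sparse matrix $\HH\in\Fp^{m\times n}$, the associated LDA lattice is $\Lambda=\{\mathbf{x}\in\Z^n:\HH\mathbf{x}\equiv\mathbf{0}\bmod p\}$. It satisfies $\vol(\Lambda)\le p^m$. For noise variance $\sigma^2$, its \emph{gap to the Poltyrev limit} is
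\[
\tfrac1n\log\vol(\Lambda)-\tfrac12\log(2\pi e\sigma^2).
\]
\end{definition}
We keep the lattice inside $\Z^n$ and rescale the channel instead.

\begin{definition}[BP decoder]
Let $(E_v,O_v)$, $1\le v\le n$, be i.i.d.\ pairs with $E_v\in\Fp$. The decoder knows the observations $O_v$ and the syndrome $\mathbf{s}=\HH\mathbf{E}$. Messages are probability vectors on $\Fp$.
\begin{itemize}
\item Variable $v$ sends to check $c$ the normalized product of $\prob\{E_v=\cdot\mid O_v\}$ and the messages received from its other checks. Initially, it sends the first factor alone.
\item Check $c$ sends to $v$ the law of $h_{cv}^{-1}(s_c-\sum_{v'\ne v}h_{cv'}E'_{v'})$, where the $E'_{v'}$ are independent and distributed as the incoming messages.
\end{itemize}
The estimate of $E_v$ maximizes the product of its posterior and all its incoming messages.
\end{definition}
For a fixed lattice, or a fixed translate, the syndrome is a constant. One iteration costs $O(np^2)$ operations.

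\section{Some useful lemmas}\label{sec:lemmas}
\begin{definition}[Source]
A \emph{source} is a pair $(E,O)$, with $E$ uniform on $\Fp$, such that the law of the posterior $P=\prob\{E=\cdot\mid O\}$ is invariant under the affine permutations of $\Fp$. Sources with the same law of $P$ are identified.
\end{definition}
Any pair $(E,O)$ with $E\in\Fp$ becomes a source if we replace $E$ by $gE+t$, with $g\ne0$ and $t$ uniform, and append $(g,t)$ to $O$. This does not change the law of $P(E)$.

The centered posterior $Q_\sa=P(E+\cdot)$ of a source $\sa$ is independent of $E$, and its law is invariant under dilations. We define the \emph{surprisal}, the \emph{level}, the entropy and the bias of $\sa$ by
\[
\imath(\sa)=-\log Q_\sa(0),\quad \lambda(\sa)=\imath(\sa)/L,\quad H(\sa)=\E\,\imath(\sa),\quad \tau(\sa)=\E\|Q_\sa-U\|_{\mathrm{TV}},
\]
where $U$ is the uniform law. The first two are random variables. The \emph{perfect} source has $O=E$. Convex combinations of sources are mixtures whose label is observed. We write $\sa\preceq\sa'$ if $\sa'$ can be obtained by randomly processing the observation of $\sa$.

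With $Q_\sa$ and $Q_\sB$ independent, the variable-node and check-node operations are
\[
Q_{\sa\vn\sB}(t)\propto Q_\sa(t)Q_\sB(t),\qquad Q_{\sa\cn\sB}(t)=\sum_{u}Q_\sa(u+t)Q_\sB(u).
\]
The first describes two conditionally independent observations of one symbol. The second describes a linear combination, with non-zero coefficients, of two independent symbols. Both are associative, commutative, bilinear and monotone for $\preceq$. We put $\langle\sa,\sB\rangle=H(\sa\vn\sB)$ and extend it bilinearly to differences of sources.

\begin{lemma}[Entropy rules]\label{lem:ent}
Let $\sa\preceq\sa'$ and $\sB\preceq\sB'$.
\begin{enumerate}
\item $\imath(\sa\vn\sB)+\imath(\sa\cn\sB)=\imath(\sa)+\imath(\sB)$.
\item $0\le\langle\sa'-\sa,\sB\rangle\le\langle\sa'-\sa,\sB'\rangle\le H(\sa')-H(\sa)$.
\item There is a coupling such that, for every $u>0$,
\[
\prob\{|\imath(\sa')-\imath(\sa)|>u\}\le\frac{H(\sa')-H(\sa)}{e^{-u}-1+u}.
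\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Addition of levels]\label{lem:lev}
Let $\lambda=\lambda(\sa)+\lambda(\sB)$ and $u>0$.
\begin{enumerate}
\item $\prob\{\lambda(\sa)>1+u\}\le p^{-u}$.
\item Except with probability $3p^{-u}$, the level $\lambda(\sa\cn\sB)$ is within $u+(\log2)/L$ of $\min\{1,\lambda\}$, and $\lambda(\sa\vn\sB)$ is within the same distance of $(\lambda-1)^+$.
\item If $u\le1$, then $\tau(\sa_1\cn\cdots\cn\sa_k)\le\prob\{\sum_i\lambda(\sa_i)<1+u\}+p^{-u/2}$.
\item Let $p\to\infty$ with $u$ fixed. If $\prob\{\lambda\le1-u\}\to1$, then $\imath(\sa\cn\sB)=\imath(\sa)+\imath(\sB)+o(1)$ in probability. If $\prob\{\lambda\ge1+u\}\to1$, then $\imath(\sa\vn\sB)=\imath(\sa)+\imath(\sB)-L+o(1)$ in probability.
\end{enumerate}
\end{lemma}
The proofs are in Appendices \ref{app:ent} and \ref{app:lev}. We say that two sources are \emph{$\delta$-close} if some source $\sd$ precedes both for $\preceq$ and has entropy within $\delta$ of each. Lemma \ref{lem:ent}(3), applied twice, then couples their surprisals.

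\section{The random LDA ensemble}\label{sec:ens}
We use the coupled ensemble of \cite{KRU} with random labels. Fix a width $w$, a length $M$, and a multiple $n_0$ of $rw$.
\begin{enumerate}
\item At each position $i\in\Z$, place $n_0$ variable nodes with $\ell$ sockets each and $\theta n_0$ check nodes with $r$ sockets each.
\item At each position, split the sockets of each kind at random into $w$ equal groups. For $0\le d<w$, match group $d$ of the variables at $i$ at random with group $d$ of the checks at $i+d$.
\item Delete the variables outside $[1,M]$ and the checks outside $[1,M+w-1]$.
\item Give the edges independent uniform labels in $\Fp\smallsetminus\{0\}$. The labels of parallel edges are added.
\end{enumerate}
The resulting matrix $\HH$ has column weight at most $\ell$ and row weight at most $r$. Its dimensions satisfy
\begin{equation}\label{eq:dim}
n=Mn_0,\qquad m\le\theta n(1+w/M).
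\end{equation}

Let $\sW$ be the source associated with $(E_v,O_v)$. Because the labels are uniform and the syndrome is known, passing to this source does not alter the decoding problem. Fix the number of iterations and let $n_0\to\infty$. The relevant neighborhood of a node is then a tree with probability tending to $1$, and on a tree BP computes exact posteriors. The messages therefore follow density evolution \cite{RU,BB,KRU}:
\begin{equation}\label{eq:DE}
\bar\sx_j=\frac1w\sum_{d=0}^{w-1}\sx_{j-d},\qquad \sC_j=\bar\sx_j^{\,\cn(r-1)},\qquad
\bar\sC_i=\frac1w\sum_{d=0}^{w-1}\sC_{i+d},\qquad \sy_i=\sW\vn\bar\sC_i^{\,\vn(\ell-1)}.
\end{equation}
For $i\in[1,M]$, the source $\sx_i$ starts at $\sW$ and is replaced by $\sy_i$ at each iteration. For other $i$, it is perfect.

\begin{definition}[Admissible family]
A family of sources $\sW=\sW_p$ is \emph{admissible at level} $\vartheta\in(0,1)$ if:
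\begin{enumerate}
\item[(A1)] for every $u>0$ there is $\gamma(u)>0$ such that $\prob\{|\lambda(\sW)-\vartheta|>u\}\le p^{-\gamma(u)}$ for all large $p$;
\item[(A2)] $\limsup_{p\to\infty}|\E\exp(\sqrt{-1}\,\imath(\sW))|<1$.
\end{enumerate}
\end{definition}
In words, the surprisal is concentrated on the scale $\log p$, but still fluctuates on the scale $1$.

\begin{theorem}\label{thm:main}
Let $r>\ell\ge2$, and let $\sW$ be admissible at level $\theta$. There is $\gamma_0>0$, depending only on $\ell$, $r$ and the function $\gamma(\cdot)$, such that the following holds for all large $p$. Suppose that
\[
p^{-\gamma_0}\le\varepsilon\le1\qquad\text{and}\qquad H(\sW)\le\theta L-\varepsilon.
\]
Set $w=\lceil3\ell L^3/\varepsilon\rceil$, $M=\lceil wL/\varepsilon\rceil$ and $t_0=w(M+2w^2)=O(L^9/\varepsilon^3)$. Then, for every $t\ge0$, the expected symbol error rate after $t_0+t$ iterations is at most $2^{1-t}$ in the limit $n_0\to\infty$.
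\end{theorem}
By \eqref{eq:dim}, the syndrome carries at most $\theta L+\varepsilon$ nats per symbol. So the theorem is optimal up to $O(\varepsilon)$.

\section{How to achieve capacity: overview of the proof}\label{sec:overview}
For a source $\sx$, write $\sC=\sx^{\cn(r-1)}$. The uncoupled density-evolution map and the Bethe entropy are
\begin{align}
\sx^+&=\sW\vn\sC^{\vn(\ell-1)},\nonumber\\
B(\sx)&=H(\sW\vn\sC^{\vn\ell})+\ell\big[H(\sx\cn\sC)-H(\sC)\big]-\theta H(\sx\cn\sC).\label{eq:B}
\end{align}
The coupled decoder can only stall on a \emph{plateau}, where $\sx$ is close to $\sx^+$ and $B(\sx)$ is almost non-negative. We must show that every plateau is already nearly decoded.

A message of level $\lambda$ resembles a random list of $p^\lambda$ candidates. Check nodes add such lists and variable nodes intersect them. As $p\to\infty$, density evolution thus becomes a piecewise linear equation for the law of the level. The limit of $B/L$ can be computed exactly at its solutions. It is negative, unless the level is one of three constants:
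\begin{itemize}
\item \emph{Level $\theta$: the checks say nothing.} This state is stable with error polynomially small in $p$. Hence $B\approx H(\sW)-\theta L\le-\varepsilon$. This is where the large field does the work that large degrees do for binary codes.
\item \emph{Level $1/r$.} Here $B/L$ gives no information, but surprisals add up to $o(1)$. Each iteration then amplifies the fluctuations of the channel, so no plateau exists.
\item \emph{Level $0$.} The error probability contracts geometrically.
\end{itemize}

\section{The detailed proof}\label{sec:proof}
\subsection{The decoder reaches a plateau}
\begin{lemma}\label{lem:wave}
Let $\delta=3\ell L/w$. There is a source $\sx$, $\delta$-close to $\sx^+$, such that $B(\sx)\ge-\delta$ and such that, after $w(M+2w^2)$ iterations, $H(\sx_i)\le H(\sx)$ for every $i$.
\end{lemma}
\begin{IEEEproof}
Run \eqref{eq:DE} on the half-infinite chain, where all positions $i\ge1$ start at $\sW$ and are updated. This can only make the messages worse. By induction, $\sx_i$ increases with $i$ and decreases with time, for $\preceq$.

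The sum $\sum_{i=1}^{M+2w^2}H(\sx_i)$ decreases by at most $(M+2w^2)L$ in total. So at one of the first $w(M+2w^2)$ iterations,
\begin{equation}\label{eq:time}
\sum_{i=1}^{M+2w^2}\big[H(\sx_i)-H(\sy_i)\big]\le L/w.
\end{equation}
Fix that iteration. Similarly, one of the positions $J=M+w+2wk$, $0\le k<w$, satisfies
\begin{equation}\label{eq:space}
H(\sC_{J+w})-H(\sC_{J-w})\le L/w.
\end{equation}
Take $\sx=\bar\sx_J$. Then $\sx_i\preceq\sx$ for $i\le M$, which gives the last assertion.

Let $\sd=\sW\vn\sC_{J-w}^{\vn(\ell-1)}$. We have $\sd\preceq\sy_{J-w+1}\preceq\sx\preceq\sx_J$ and $\sd\preceq\sx^+\preceq\sy_J$. By \eqref{eq:space} and Lemma \ref{lem:ent}(2), $H(\sy_J)\le H(\sd)+(\ell-1)L/w$. Together with \eqref{eq:time}, this shows that $\sx$ and $\sx^+$ are $\delta$-close.

It remains to bound $B(\sx)$. Put $F(\sa)=H(\sW\vn\sa^{\vn\ell})/\ell$ and $G(\sa)=H(\sa)-H(\sa^{\cn r})/r$. By Lemma \ref{lem:ent}(1),
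\[
B(\sx)/\ell=F(\sC_J)+G(\bar\sx_J)-\langle\bar\sx_J,\sC_J\rangle.
\]
Write $\Delta\sa_i=\sa_i-\sa_{i-1}$. Replace the factors of each power one at a time, and use Lemma \ref{lem:ent}(1)--(2). This gives
\begin{equation}\label{eq:convex}
F(\bar\sC_i)-F(\bar\sC_{i-1})\ge\langle\sy_{i-1},\Delta\bar\sC_i\rangle,\qquad
G(\bar\sx_j)-G(\bar\sx_{j-1})\ge\langle\Delta\bar\sx_j,\sC_{j-1}\rangle.
\end{equation}
All sources are perfect far enough to the left, so the sums below are finite.

Since $\Delta\bar\sC_i=(\sC_{i+w-1}-\sC_{i-1})/w$, we have $\langle\Delta\sy_i,\Delta\bar\sC_i\rangle\le H(\Delta\sy_i)/w$. Hence replacing $\sy_{i-1}$ by $\sy_i$ in \eqref{eq:convex} costs at most $L/w$ in total. Replacing $\sy_i$ by $\sx_i$ costs nothing for $i\le0$, where $\sx_i$ is perfect. For $i\ge1$, it costs at most $L/w$ in total, by \eqref{eq:time}. Therefore
\[
F(\bar\sC_J)\ge\sum_{i\le J}\langle\sx_i,\Delta\bar\sC_i\rangle-\frac{2L}w\ge\sum_{j\le J}\langle\bar\sx_j,\Delta\sC_j\rangle-\frac{2L}w.
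\]
The second step expands both averages and drops some non-negative terms $\langle\sx_i,\Delta\sC_j\rangle$ with $j>J$. Now add the second inequality of \eqref{eq:convex}, summed over $j\le J$. The terms $\langle\bar\sx_j,\Delta\sC_j\rangle+\langle\Delta\bar\sx_j,\sC_{j-1}\rangle$ telescope, so
\[
F(\bar\sC_J)+G(\bar\sx_J)\ge\langle\bar\sx_J,\sC_J\rangle-2L/w.
\]
Finally, $F(\bar\sC_J)\le F(\sC_J)+L/w$ by \eqref{eq:space}. Thus $B(\sx)\ge-\delta$.
\end{IEEEproof}

\subsection{Density evolution in the limit of large fields}
The equation below is of the kind met in the orientation of random hypergraphs \cite{Lel}.

\begin{lemma}\label{lem:limit}
Let $\xi\in[0,\theta]$ be a random variable with independent copies $\xi_i$. Let $\upsilon$ and the $\upsilon_j$ be further independent variables, distributed as $(1-\xi_1-\dots-\xi_{r-1})^+$. Suppose that
\begin{equation}\label{eq:RDE}
\xi\overset{d}{=}(\theta-\upsilon_1-\dots-\upsilon_{\ell-1})^+.
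\end{equation}
Put $S=\xi_1+\dots+\xi_r$, $V=\upsilon_1+\dots+\upsilon_\ell$ and
\[
b=\E(\theta-V)^++\ell\,\E\min\{\xi,\upsilon\}-\theta\,\E\min\{1,S\}.
\]
Then
\begin{equation}\label{eq:b}
b=-\theta\,\prob\{\xi=0\}\,\prob\{\xi_1+\dots+\xi_{r-1}>1\}.
\end{equation}
Moreover, if $b\ge0$, then $\xi$ is almost surely equal to one of the constants $0$, $1/r$, $\theta$.
\end{lemma}
\begin{IEEEproof}
We realize the pair $(\xi,\upsilon)$ in two ways. First take $\xi=\xi_r$ and $\upsilon=(1-\sum_{i<r}\xi_i)^+$. Then $\xi<\upsilon$ exactly when $S<1$, and $\xi=\upsilon>0$ exactly when $S=1$ and $\xi_r>0$. By exchangeability,
\[
\E[\xi;\,\xi\le\upsilon]=\E[S;\,S\le1]/r.
\]
Next take $\upsilon=\upsilon_\ell$ and $\xi=(\theta-\sum_{j<\ell}\upsilon_j)^+$. Then $\xi>\upsilon$ exactly when $V<\theta$, so
\[
\E[\upsilon;\,\xi>\upsilon]=\E[V;\,V<\theta]/\ell.
\]
The two left-hand sides add up to $\E\min\{\xi,\upsilon\}$. Substituting,
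\[
b=\theta\,\prob\{\xi>\upsilon\}-\theta\,\prob\{S>1\}.
\]
In the first realization, $\{S>1\}$ is the disjoint union of $\{\xi>\upsilon\}$ and $\{\xi_r=0,\ \sum_{i<r}\xi_i>1\}$. This proves \eqref{eq:b}.

The right-hand side of \eqref{eq:RDE} is a continuous non-decreasing function of $N$ independent copies of $\xi$. So both endpoints of the support of $\xi$ are fixed points of
\[
z\mapsto\big(\theta-(\ell-1)(1-(r-1)z)^+\big)^+.
\]
These fixed points are $0$, $1/r$ and $\theta$.

If the lower endpoint is $0$, then $\prob\{\xi=0\}>0$, because $\theta<\ell-1$. If the upper endpoint is $\theta$, then the last factor of \eqref{eq:b} is positive, because $(r-1)\theta>1$. When $b\ge0$, these cannot both happen.

So either $\xi$ is one of the three constants, or $1/r$ is an endpoint of the support. In the latter case, all $N$ inputs of \eqref{eq:RDE} lie on the same side of $1/r$. The distance from the output to $1/r$ is then at least $\min\{1/r,|\xi_i-1/r|\}$, for every input $\xi_i$. For $0<u<1/r$, the positive number $q=\prob\{|\xi-1/r|\le u\}$ therefore satisfies $q\le q^N$. Hence $q=1$, and $\xi=1/r$.
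\end{IEEEproof}

\subsection{The state in which the checks say nothing}
Let $\sW$ be admissible at a level $\vartheta>1/(r-1)$. Put $\mu=(r-1)\vartheta-1>0$, $a=\mu/(2r)$ and
\[
\Psi(\sx)=\sum_{k\ge0}(2N)^k\,\prob\{\lambda(\sx)<\vartheta-a-k\mu/2\}.
\]
Only a bounded number of terms are non-zero.

\begin{lemma}\label{lem:top}
There are constants $C$ and $\gamma_1\in(0,1]$, depending only on $\ell,r,\vartheta$ and $\gamma(\cdot)$, such that the following holds for large $p$. If $\sx'$ is $\delta$-close to $\sx^+$, then
\begin{align}
\Psi(\sx')&\le\tfrac12\Psi(\sx)+C\big(\Psi(\sx)^2+\delta+p^{-\gamma_1}\big),\label{eq:top1}\\
\tau(\sx^{\cn(r-1)})&\le r\Psi(\sx)+p^{-\gamma_1}.\label{eq:top2}
\end{align}
\end{lemma}
\begin{IEEEproof}
The source $\sx^+$ is built from $\sW$ and $N$ copies of $\sx$ by fewer than $\ell r$ binary operations. Let $\vartheta-d_{ij}$ be the levels of these copies, and let $d'=\vartheta-\lambda(\sx')$. Apply Lemma \ref{lem:lev}(2) to each operation with $u=a/(8\ell r)$, apply (A1) with $u=a/4$, and compare $\sx'$ with $\sx^+$ by Lemma \ref{lem:ent}(3). Except with probability $\eta=O(\delta+p^{-\gamma_1})$, we get
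\[
d'\le a+\sum_{j=1}^{\ell-1}\Big(\sum_{i=1}^{r-1}d_{ij}-\mu\Big)^+.
\]
Suppose that at most one $d_{ij}$ exceeds $a$. Since $(r-1)a\le\mu/2$, it follows that $d'\le\max\{a,\max_{ij}d_{ij}-\mu/2\}$. Thus, for $u\ge a$,
\[
\prob\{d'>u\}\le N\,\prob\{d_{11}>u+\mu/2\}+N^2\,\prob\{d_{11}>a\}^2+\eta.
\]
Take $u=a+k\mu/2$, multiply by $(2N)^k$, and sum over the $k$ with $u<\vartheta$. This gives \eqref{eq:top1}.

If $r-1$ copies of $\sx$ all have level at least $\vartheta-a$, their levels sum to at least $1+\mu/2$. So \eqref{eq:top2} follows from Lemma \ref{lem:lev}(3), after decreasing $\gamma_1$ if necessary.
\end{IEEEproof}

\subsection{Every plateau is nearly decoded}
From now on we assume the hypotheses of Theorem \ref{thm:main}, with $\gamma_0=\gamma_1/2$ and $\gamma_1$ given by Lemma \ref{lem:top} for $\vartheta=\theta$.

\begin{lemma}\label{lem:class}
Fix $\delta_0>0$ and let $\delta=\varepsilon/L^2$. For all large $p$, every source $\sx$ that is $\delta$-close to $\sx^+$ and has $B(\sx)\ge-\delta$ satisfies $H(\sx)\le\delta_0L$.
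\end{lemma}
\begin{IEEEproof}
Suppose that there are counterexamples for arbitrarily large $p$. Levels have uniformly exponential tails by Lemma \ref{lem:lev}(1). So, along a subsequence, $\lambda(\sx)$ converges in law to some $\xi$, and convergence in law of levels implies convergence of their means. In particular, $\E\xi\ge\delta_0$.

Since $\delta\to0$, Lemma \ref{lem:ent}(3) gives a coupling with
\begin{equation}\label{eq:same}
\imath(\sx)=\imath(\sx^+)+o(1)\quad\text{in probability}.
\end{equation}
By (A1) and Lemma \ref{lem:lev}(2), $\lambda(\sC)$ converges in law to $1-\upsilon$, the variable $\xi$ satisfies \eqref{eq:RDE}, and $B(\sx)/L\to b$. Hence $b\ge0$, and Lemma \ref{lem:limit} leaves two cases.

{\bf Case 1: $\xi=1/r$.} At a check node, the partial sums of levels tend to $j/r$ with $j\le r-1$, which is below $1$. At the variable node, the $j$-th combination joins levels tending to $\theta-(j-1)/r$ and $(r-1)/r$, with $j\le\ell-1$. Their sum is at least $1+1/r$ in the limit. So Lemma \ref{lem:lev}(4) applies to every operation, and
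\[
\imath(\sx^+)=\imath(\sW)+\sum_{k=1}^N\imath_k-(\ell-1)L+o(1)
\]
in probability. Here the $\imath_k$ are independent copies of $\imath(\sx)$, also independent of $\imath(\sW)$.

Let $\chi$ and $\chi_\sW$ be the moduli of the characteristic functions of $\imath(\sx)$ and $\imath(\sW)$. By \eqref{eq:same} and $N\ge2$,
\[
\chi(u)\le\chi_\sW(u)\,\chi(u)^2+o(1)\qquad\text{uniformly for }0\le u\le1.
\]
For large $p$, this forbids $\chi(u)=1/2$. As $\chi$ is continuous and $\chi(0)=1$, we get $\chi(1)>1/2$. Dividing by $\chi(1)$ gives $1\le\chi_\sW(1)+o(1)$, contrary to (A2).

{\bf Case 2: $\xi=\theta$.} Now $\Psi(\sx)\to0$, so \eqref{eq:top1} with $\sx'=\sx$ yields $\Psi(\sx)=O(\delta+p^{-\gamma_1})$. By \eqref{eq:top2}, $\tau=\tau(\sC)$ obeys the same bound. The standard continuity bound for entropy \cite{Aud} gives $L-H(\sC)\le\tau L+h_2(\tau)$, where $h_2$ is the binary entropy function. Hence
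\[
I:=L-H(\sC)=O\big(L(\delta+p^{-\gamma_1})\big)=o(\varepsilon).
\]
Since $L-I\le H(\sx\cn\sC)\le L$, definition \eqref{eq:B} gives
\[
B(\sx)\le H(\sW)-\theta L+(\ell+\theta)I\le-\varepsilon+o(\varepsilon).
\]
This is less than $-\delta$ for large $p$, a contradiction.
\end{IEEEproof}

\subsection{The last errors}
\begin{lemma}\label{lem:end}
There is $\delta_0>0$, depending only on $\ell$ and $r$, such that the following holds for large $p$. If $H(\sx_i)\le\delta_0L$ for all $i$, then after $t$ more iterations the error probability at every position is at most $2^{1-t}$.
\end{lemma}
\begin{IEEEproof}
Let $\kappa$ be a large constant and $s=\kappa/L\le1$. Define
\[
\Phi_\sa=1/Q_\sa(0)-1,\qquad Z(\sa)=\E\,\Phi_\sa^s\le\E\,e^{\kappa\lambda(\sa)}.
\]
The functional $Z$ is linear on mixtures. A decision error requires $\Phi_\sa\ge1$, so $Z$ bounds the error probability.

We have $Q_{\sa\cn\sB}(0)\ge Q_\sa(0)Q_\sB(0)$, and $z\mapsto z^s$ is subadditive. Also, the average of $\Phi_{\sa\vn\sB}$ over dilations of $Q_\sB$ is $\Phi_\sa\Phi_\sB/(p-1)$, and $z\mapsto z^s$ is concave. Therefore
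\[
1+Z(\sa\cn\sB)\le(1+Z(\sa))(1+Z(\sB)),\qquad Z(\sa\vn\sB)\le(p-1)^{-s}Z(\sa)Z(\sB).
\]
For large $p$, we have $(p-1)^{-s}\le2e^{-\kappa}$. By (A1) and Lemma \ref{lem:lev}(1), we also have $Z(\sW)\le2e^{\kappa\theta}$.

Let $z=\max_iZ(\sx_i)$, and suppose that $z\le2$. Then $Z(\bar\sC_i)\le3^rz$, so
\[
Z(\sy_i)\le2e^{\kappa\theta}\big(2\cdot3^re^{-\kappa}z\big)^{\ell-1}.
\]
Since $\ell-1>\theta$, we can choose $\kappa$ so that this is at most $z/2$.

It remains to start the induction. Take $\delta_0=e^{-2\kappa}$. On $[0,2]$ we have $e^{\kappa\lambda}\le1+e^{2\kappa}\lambda/2$, and levels above $2$ contribute $o(1)$ by Lemma \ref{lem:lev}(1). So $H(\sx_i)\le\delta_0L$ implies $Z(\sx_i)\le3/2+o(1)\le2$. Finally, the decision uses one more check message than $\sx_i$ does, which cannot increase the error probability.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Our choice of $w$ gives $3\ell L/w\le\varepsilon/L^2$. Take $\delta_0$ from Lemma \ref{lem:end}. By Lemmas \ref{lem:wave} and \ref{lem:class}, $H(\sx_i)\le\delta_0L$ for all $i$ after $t_0$ iterations. Lemma \ref{lem:end} concludes.
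\end{IEEEproof}

\section{LDA lattices achieve capacity under belief propagation}\label{sec:gauss}
\subsection{Two Gaussian sources}
We call a quantity \emph{negligible} if it is $O(\exp(-p^c))$ for some $c>0$. Let $\varsigma=\Theta(p^\vartheta)$ with $0<\vartheta<1$, and consider two sources.
\begin{enumerate}
\item[(a)] $E$ is uniform and $O=E+z\bmod p$, with $z\sim\mathcal{N}(0,\varsigma^2)$.
\item[(b)] $x$ is an integer in $(-p/2,p/2)$, drawn with probability proportional to $e^{-x^2/2P}$. We set $E=x\bmod p$ and $O=y=x+z$, with $z\sim\mathcal{N}(0,\sigma^2)$. Here $P/\sigma^2=\Theta(1)$ and $\varsigma^2=P\sigma^2/(P+\sigma^2)$.
\end{enumerate}
In case (b), the posterior of $x$ is proportional to $\exp(-(x-\alpha y)^2/2\varsigma^2)$, where $\alpha=P/(P+\sigma^2)$ is the Wiener coefficient. So BP acts on the MMSE-scaled output, as in the lattice Gaussian coding of \cite{LB}.

\begin{lemma}\label{lem:gauss}
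Both families are admissible at level $\vartheta$, with $\gamma(u)=u/2$. Up to negligible terms, $H(\sW)=\frac12\log(2\pi e\varsigma^2)$. In case (b), up to negligible terms, $H(x)=\frac12\log(2\pi eP)$ and $\E x^2=P$. Moreover, the log-probability of $x$ has bounded variance.
\end{lemma}
The proof is in Appendix \ref{app:gauss}. For the rest of this section, $\gamma_0$ is the exponent of Theorem \ref{thm:main} for these sources, and $p$ is a large prime. Except in Theorem \ref{thm:uncoupled}, we set
\begin{equation}\label{eq:scale}
\varepsilon=p^{-\gamma_0},\qquad\tfrac12\log(2\pi e\varsigma^2)=\theta L-2\varepsilon.
\end{equation}
Then Theorem \ref{thm:main} applies to both sources, and \eqref{eq:dim} gives
\begin{equation}\label{eq:red}
mL/n\le\theta L+\varepsilon.
\end{equation}

\subsection{The Poltyrev limit}
\begin{theorem}\label{thm:pol}
Let $r>\ell\ge2$ and $t\ge0$. In arbitrarily large dimensions, the ensemble contains a lattice whose gap to the Poltyrev limit at noise variance $\varsigma^2$ is at most $3\varepsilon$, and whose symbol error rate after $t_0+t$ iterations of BP is at most $2^{2-t}+\exp(-p^{2-2\theta})$.
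\end{theorem}
\begin{IEEEproof}
The gap follows from \eqref{eq:scale} and \eqref{eq:red}. Adding a uniform word to the transmitted point and to the channel output, and revealing its syndrome, only translates all messages. So decoding modulo $p$ is the problem of Theorem \ref{thm:main} for source (a). For large $n_0$, some matrix has error rate at most $2^{2-t}$. Each decoded residue is then lifted to the integer of its class nearest to the channel output. This fails only if $|z|\ge p/2$, which has probability at most $\exp(-p^2/8\varsigma^2)\le\exp(-p^{2-2\theta})$.
\end{IEEEproof}

\subsection{The proof that capacity is achieved}
\begin{theorem}\label{thm:awgn}
Let $r>\ell\ge2$ and $\snr>0$. In arbitrarily large dimensions, the ensemble contains lattices $\Lambda$ with the following properties.
\begin{enumerate}
\item Given $\beta>0$, some constellation contained in a translate of $\Lambda$ meets the power constraint and has rate at least $\mathbf{C}-6\varepsilon$. Its average symbol error rate after $t_0+O(\log(1/\beta))$ iterations of BP is at most $\beta$.
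\item There is a deterministic code of rate $\mathbf{C}-O(\varepsilon)$ that meets the power constraint and has average block error probability at most $\varepsilon$. Apart from a final segment of relative length $O(\varepsilon)$, it consists of blocks lying in cosets of $\Lambda$ and decoded by BP. Encoding and decoding cost $\poly(1/\varepsilon)$ arithmetic operations per channel use.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Use source (b) with $P/\sigma^2=(1-\varepsilon)\snr$, scaling the channel so that \eqref{eq:scale} holds. Since $P/\varsigma^2=1+P/\sigma^2$, Lemma \ref{lem:gauss} and \eqref{eq:red} give
\begin{equation}\label{eq:rate}
H(x)-mL/n\ge\mathbf{C}-4\varepsilon.
\end{equation}
Let $\mathbf{x}$ have i.i.d.\ coordinates distributed as $x$. As $n\to\infty$, with probability tending to $1$, it meets the power constraint and its own probability $\pi(\mathbf{x})$ is at most $e^{-n(H(x)-\varepsilon)}$.

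{\bf Proof of 1).} Choose $t=O(\log(1/\beta))$ and $\HH$ so that BP, given $\HH\mathbf{x}$, has expected error rate at most $\beta/4$. Condition on the pair $(\HH\mathbf{x},\|\mathbf{x}\|^2)$. The vector $\mathbf{x}$ is then uniform on a set $\mathcal{C}$, the intersection of a translate of $\Lambda$, a sphere and a cube.

There are at most $K=np^{m+2}$ such pairs. So the realized pair has probability at least $1/(4K)$, except with probability $1/4$. By Markov's inequality, its conditional error rate is at most $\beta$, except with probability $1/4$. Some pair therefore has both properties, meets the power constraint, and satisfies
\[
|\mathcal{C}|=\frac{\prob\{\text{pair}\}}{\pi(\mathbf{x})}\ge\frac{e^{n(H(x)-\varepsilon)}}{4K}.
\]
By \eqref{eq:rate}, its rate is at least $\mathbf{C}-6\varepsilon$ for large $n$.

{\bf Proof of 2).} We use the chaining construction of \cite{MHU}: each block carries the syndrome of the previous one. We need two known facts.
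\begin{itemize}
\item \emph{Expander codes} \cite{SS}. There is an absolute constant $c$ such that, for every small $\nu>0$ and all large $D$, some binary matrix with $D$ columns and at most $\nu D$ rows has the following property. Syndromes can be computed, and any pattern of at most $\nu^cD$ errors can be recovered from its syndrome, in $D\poly(1/\nu)$ operations.
\item \emph{Linear-time codes} \cite{Spi}. There are asymptotically good binary codes with linear-time encoding and decoding. Combined with repetition, they give a positive rate and a vanishing error probability at any fixed $\snr$.
\end{itemize}
Put $\nu=\varepsilon/L$ and $\rho=\nu^c$.

\emph{Shaping.} Split a block into chunks of length $k\ge1/\varepsilon$. Let $A$ be the largest power of $2$ not exceeding $e^{k(H(x)-\varepsilon)}$. As in arithmetic coding, partition $[0,1)$ into consecutive intervals indexed by the possible chunks, with lengths equal to their probabilities. Each chunk has an offset $\omega\in[0,A)$. An index $j\in\{0,\dots,A-1\}$ is mapped to the chunk whose interval contains $((j+\omega)\bmod A)/A$. This takes $O(kp)$ operations.

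For now, let all offsets be independent and uniform. Then the coordinates of all blocks are i.i.d.\ copies of $x$, whatever the data. A chunk determines its index if its interval is shorter than $1/A$. By Chebyshev's inequality, this fails with probability $O(1/(k\varepsilon^2))$. Choose $k=\poly(1/\varepsilon)$ so that the failure probability is at most $\rho/4$, and take $n$ to be a multiple of $k$. A block then carries $D=(n/k)\log_2A$ bits, and $D\log2\ge n(H(x)-2\varepsilon)$.

\emph{Chaining.} The \emph{tag} of a block consists of its syndrome $\HH\mathbf{x}$ and the expander-code syndrome of its $D$ bits. It occupies $mL+O(n\varepsilon)$ nats. Send $T=\lceil L/\varepsilon\rceil$ blocks. The $D$ bits of each block consist of the tag of the previous block, if any, and fresh message bits. Send the last tag with the linear-time code, in $O(nL)=O(\varepsilon Tn)$ channel uses. By \eqref{eq:rate}, the overall rate is $\mathbf{C}-O(\varepsilon)$. If the power constraint would be violated, send zero and count an error.

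\emph{Decoding.} Proceed backwards. Knowing the tag of a block, run BP, invert the shaping map chunk by chunk, and correct the resulting $D$ bits with the expander code. This reveals the previous tag.

Choose $t=O(\log(1/\varepsilon))$ so that the expected symbol error rate of BP is at most $\varepsilon\rho/(4kT)$. By Markov's inequality, with probability at least $1-\varepsilon/2$, BP run with the true tags spoils at most a fraction $\rho/2$ of the chunks in every block. By the law of large numbers, with probability tending to $1$, at most a fraction $\rho/2$ of the chunks of each block fail to determine their index. On these events, every correction succeeds. The probabilities of a power violation and of an error in the last tag also tend to $0$. Hence the error probability is at most $\varepsilon$ for large $n$, and some fixed choice of $\HH$ and of the offsets does as well. Every step costs $\poly(1/\varepsilon)$ operations per channel use, because $p=\varepsilon^{-1/\gamma_0}$.
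\end{IEEEproof}
Theorem \ref{thm:light} follows from Theorems \ref{thm:pol} and \ref{thm:awgn}, on choosing $p$ by Bertrand's postulate.

\subsection{Coupling cannot be dropped}
The fine lattices of \cite{DZB} come from the uncoupled regular ensemble, except that the label zero is allowed there. For that ensemble, the Poltyrev limit is a noise standard deviation of order $p^{\theta}$.

\begin{theorem}\label{thm:uncoupled}
Consider the uncoupled $(\ell,r)$-regular ensemble with noise standard deviation $p^\vartheta$, where $1/(r-1)<\vartheta<1$. In the limit $n\to\infty$, the symbol error rate of BP is $1-o(1)$ as $p\to\infty$, uniformly in the number of iterations.
\end{theorem}
\begin{IEEEproof}
Density evolution iterates $\sx\mapsto\sx^+$ from source (a). Initially, $\Psi(\sW)$ is polynomially small in $p$, by (A1). By \eqref{eq:top1} with $\delta=0$ and induction, $\Psi(\sx)$ stays polynomially small at all iterations. By Lemma \ref{lem:lev}(2), the level of $\sW\vn\sC^{\vn\ell}$ therefore tends to $\vartheta$ in probability, uniformly in the iteration. A decision based on a source $\sa$ is correct with probability at most $p^{-\vartheta/2}+\prob\{\lambda(\sa)\le\vartheta/2\}$. This is $o(1)$ here.
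\end{IEEEproof}
Thus, without coupling, BP loses at least $(\theta-\frac1{r-1}-o(1))\cdot20\log_{10}p$ decibels.

\section{Conclusions}
Spatially coupled LDA lattices achieve the Poltyrev limit and the AWGN capacity under belief propagation, for all fixed weights $r>\ell\ge2$, at a cost per dimension polynomial in the inverse gap. This answers the question on iterative decoding raised in \cite{DZB}. Density evolution could be solved because, over a large field, messages are governed by their levels, which obey a piecewise linear recursion.

The results have limits. The analysis needs locally tree-like graphs, so the dimension it requires is exponential in a power of $1/\varepsilon$. We have not optimized $\gamma_0$, and the smallest admissible $p$ comes from a compactness argument. For infinite constellations we bound the symbol error rate, not the word error rate; the latter cannot vanish with $n$ at fixed $p$, since $p\Z^n\subseteq\Lambda$. Finally, our constellations lie in cosets of the lattice and are not Voronoi constellations. Whether message passing can also perform Voronoi shaping with an LDA lattice at polynomial cost is not settled here.

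\appendices
\section{Proof of Lemma \ref{lem:ent}}\label{app:ent}
\begin{IEEEproof}
1) The normalizing constant of $Q_{\sa\vn\sB}$ is $\sum_tQ_\sa(t)Q_\sB(t)=Q_{\sa\cn\sB}(0)$.

2) Generate $O_{\sa'}$ from $O_\sa$, and $O_{\sB'}$ from $O_\sB$. Then
\[
\langle\sa'-\sa,\sB\rangle=I(E;O_\sa\mid O_{\sa'},O_\sB)\ge0.
\]
Given $O_{\sa'}$, we have the Markov chain $O_\sa-E-O_\sB-O_{\sB'}$. So this quantity equals $I(E;O_\sa\mid O_{\sa'})-I(O_\sB;O_\sa\mid O_{\sa'})$. The first term is $H(\sa')-H(\sa)$. The second is non-negative, and it decreases when $O_\sB$ is degraded.

3) In the same coupling, let $R=P_{\sa'}(E)/P_\sa(E)$. Conditioning on both observations gives $\E R\le1$. Hence $\E[R-1-\log R]\le H(\sa')-H(\sa)$. The integrand is non-negative, and it is at least $e^{-u}-1+u$ when $|\log R|>u$. Markov's inequality concludes.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:lev}}\label{app:lev}
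\begin{IEEEproof}
1) The symbols of posterior probability below $p^{-1-u}$ have total mass at most $p^{-u}$.

2) Write
\[
Q_{\sa\cn\sB}(0)=p^{-\lambda}+Y,\qquad Y=\sum_{t\ne0}Q_\sa(t)Q_\sB(t).
\]
Averaging over dilations of $Q_\sB$ gives $\E Y\le1/(p-1)$. So $Y\le p^{u-1}$, except with probability $2p^{-u}$. On this event, $\lambda(\sa\cn\sB)\ge\min\{\lambda,1-u\}-(\log2)/L$. Conversely, $\lambda(\sa\cn\sB)\le\lambda$ always, and $\lambda(\sa\cn\sB)\le1+u$ except with probability $p^{-u}$. The statement for $\vn$ follows from Lemma \ref{lem:ent}(1).

3) This is the leftover hash argument \cite{ILL}. By dilation invariance, we may consider $\sum_ig_iE_i$, with known, independent, uniform non-zero $g_i$. Two distinct vectors have the same image with probability at most $1/(p-1)$.

Split the joint posterior of $(E_1,\dots,E_k)$ into the atoms of mass at most $p^{-1-u}$ and the rest. The rest has expected mass $\prob\{\sum_i\lambda(\sa_i)<1+u\}$. Let the first part have mass $q$ and image $\Pi$. Averaging over the $g_i$,
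\[
\E\|\Pi-qU\|_2^2\le p^{-1-u}+q^2\Big(\frac1{p-1}-\frac1p\Big)\le3p^{-1-u}.
\]
By the Cauchy--Schwarz inequality, $\frac12\E\|\Pi-qU\|_1\le p^{-u/2}$. Adding the mass of the rest gives the claim.

4) In the first case, $Yp^{\lambda}\to0$ in probability, because $\E Y\le1/(p-1)$. In the second case, $\tau(\sa\cn\sB)\to0$ by part 3. For any source and any $v>0$,
\[
\prob\{|pQ(0)-1|>v\}\le2(1+1/v)\,\tau.
\]
Hence $\imath(\sa\cn\sB)=L+o(1)$ in probability, and Lemma \ref{lem:ent}(1) concludes.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}
\begin{IEEEproof}
Let $\phi_s$ be the density of $\mathcal{N}(0,s^2)$. Poisson summation gives $\sum_{k\in\Z}\phi_s(k-t)=1+O(e^{-2\pi^2s^2})$, uniformly in $t$ and $s\ge1$. It gives similar estimates for the moments. All standard deviations in question are $\Theta(p^\vartheta)$. So replacing Gaussian sums by integrals causes negligible errors, and so does truncating at a distance of order $p$. This proves the assertions about $x$.

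Let $\zeta=z$ in case (a), and $\zeta=\alpha y-x=\alpha z-(1-\alpha)x$ in case (b). In case (b), the density of $\zeta$ is a Gaussian sum over $x$, and the corresponding integral is $\phi_\varsigma$. In both cases, then, the law of $\zeta$ is within negligible total variation distance of $\mathcal{N}(0,\varsigma^2)$.

Outside an event of negligible probability, $|\zeta|\le p/4$, and also $|\alpha y|\le p/4$ in case (b). Wrapping and truncation then have negligible effect on the posterior, and up to a negligible term,
\[
\imath(\sW)=\log(\varsigma\sqrt{2\pi})+\zeta^2/(2\varsigma^2).
\]
By Lemma \ref{lem:lev}(1), the exceptional event contributes negligibly to the mean. This gives $H(\sW)$. The Gaussian tail bound gives (A1) with $\gamma(u)=u/2$. Finally, the modulus in (A2) tends to $|1-\sqrt{-1}|^{-1/2}=2^{-1/4}<1$.
\end{IEEEproof}

\end{document}
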